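\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1mm}

\def\bbA{\mathbb A}\def\bbF{\mathbb F}\def\bbG{\mathbb G}
\def\bbN{\mathbb N}\def\bbQ{\mathbb Q}\def\bbZ{\mathbb Z}
\def\Y{\mathrm Y}\def\bfY{\mathbf Y}\def\T{\mathrm T}\def\rmC{\mathrm C}
\def\bfw{\mathbf w}\def\bfr{\mathbf r}\def\bfm{\mathbf m}\def\bfz{\mathbf z}
\def\frakM{\mathfrak M}\def\frakL{\mathfrak L}\def\frakP{\mathfrak P}
\def\frakg{\mathfrak g}\def\gl{\mathfrak{gl}}
\def\hg{\widehat{\mathfrak g}}\def\hn{\widehat{\mathfrak n}}
\def\calU{\mathcal U}\def\calV{\mathcal V}\def\calW{\mathcal W}
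\def\calO{\mathcal O}\def\calS{\mathcal S}\def\calX{\mathcal X}
\def\calH{\mathcal H}\def\calB{\mathcal B}\def\calK{\mathcal K}
\def\eps{\varepsilon}\def\ol{\overline}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Exp}{Exp}

\title[COHA's and Yangians over the integers]
{Cohomological Hall algebras of quivers and Yangians over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With rational coefficients, the preprojective cohomological Hall algebra of a quiver is known to be a half of the Maulik--Okounkov Yangian. We prove this with integer coefficients, for every quiver. The integral Hall algebra and its nilpotent version give the two halves of the largest form of the Yangian which acts on the integral homology of Nakajima varieties, and this form acts faithfully after any change of coefficients. We deduce that Okounkov's conjecture holds in characteristic $p$ exactly for the roots not divisible by $p$, and that its analogue with a spectral parameter holds for all roots.
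\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Two algebras act on the equivariant homology of the Nakajima varieties $\frakM(v,w)$ of $Q$. The first is the preprojective cohomological Hall algebra (COHA) $\Y$ of \cite{SV20}, \cite{YZ}. It has a nilpotent version $\Y^\vee$, which acts on the homology of the nilpotent quiver varieties $\frakL(v,w)$. The second is the Yangian of Maulik and Okounkov \cite{MO}, which is generated by matrix coefficients of R-matrices.

Schiffmann and Vasserot \cite{SV}, and independently Botta and Davison \cite{BD}, proved that with rational coefficients the COHA is a half of the Yangian. They deduced Okounkov's conjecture: the graded root multiplicities of the Maulik--Okounkov Lie algebra are the Kac polynomials $A_v$. This comparison has since been refined \cite{HJ}, carried over to K-theory \cite{Z}, and partly extended to quivers with potential \cite{COZZ}. In cohomology these results are confined to characteristic zero, although both algebras are built from integral cycles. Our aim is to remove this restriction.

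\medskip

From now on homology has \emph{integer} coefficients. Let $T$ be the torus which rescales the arrows, let $R=H^\bullet_T=\bbZ[t_\alpha,\hbar]$, and let $K$ be the fraction field of $R$. Set
$$F_w=\bigoplus_vH_\bullet^{G_w\times T}(\frakM(v,w),\bbZ),\qquad
F_w^\vee=\bigoplus_vH_\bullet^{G_w\times T}(\frakL(v,w),\bbZ).$$
The Yangian $\bfY_K=\bfY_K^-\otimes\bfY_K^0\otimes\bfY_K^+$ acts on $F_w\otimes_RK$. Its transpose $\bfY_K^\vee$ acts on $F_w^\vee\otimes_RK$. The $R$-subalgebra generated by the integral R-matrix coefficients does not contain $\Y$, because it lacks divided powers, see Remark~\ref{rem:RTT}. We use instead the analogue of Kostant's form,
$$\bfY=\{\xi\in\bfY_K\,;\,\xi(F_w)\subset F_w\text{ for all }w\},\qquad
\bfY^\flat=\bfY\cap\bfY_K^\flat,\quad\flat=\pm,0.$$
We define $\bfY^\vee$ and $\bfY^{\flat,\vee}$ in the same way from the lattices $F_w^\vee$. With rational coefficients this definition gives back the Yangians of \cite{SV}, by \cite[lem.~4.7]{SV}.

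Let $\rmC$ be the $R$-algebra of polynomials in the Chern classes of the tautological bundles $\calV_i$, $\calW_i$ whose coefficients are integer-valued polynomials in the ranks $v_i$, $w_i$. Let $\rmC^w\subset\rmC$ be the part which involves only the $\calW_i$. Let $\ev^\vee:\bfY^\vee\to\prod_wF_w^\vee$ be the action on the vacuum vectors.

\begin{theorem}\label{thm:A}
Let $Q$ be any quiver.
\begin{enumerate}
\item The multiplication gives isomorphisms of free $R$-modules
$$\bfY^-\otimes_R\bfY^0\otimes_R\bfY^+=\bfY,\qquad
\bfY^{-,\vee}\otimes_R\bfY^{0,\vee}\otimes_R\bfY^{+,\vee}=\bfY^\vee,$$
and $\bfY^0\simeq\bfY^{0,\vee}\simeq\rmC$.
\item The actions of the integral COHA's on $F_w$ and $F_w^\vee$ give $R$-algebra isomorphisms $\Y\to\bfY^-$ and $\Y^\vee\to\bfY^{-,\vee}$.
\item The map $\bfY^{-,\vee}\otimes_R\rmC^w\to\bfY^\vee/\Ker\ev^\vee$ is an isomorphism.
\item For every commutative $R$-algebra $\Bbbk$, the algebras $\bfY\otimes_R\Bbbk$ and $\bfY^\vee\otimes_R\Bbbk$ act faithfully on $\bigoplus_wF_w\otimes_R\Bbbk$ and $\bigoplus_wF_w^\vee\otimes_R\Bbbk$.
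\end{enumerate}
\end{theorem}

Tensoring (a)--(c) with $\bbQ$ gives the main theorem of \cite{SV}. All the homology groups involved turn out to be free and even. So, by base change, the theorem identifies the COHA with a half of a faithfully acting Yangian for any ring of coefficients and any subtorus of $T$.

\medskip

We next consider Okounkov's conjecture over an arbitrary field $\Bbbk$. The R-matrix $\mathrm R(z)$ has an integral expansion at $z=\infty$ and is congruent to $1$ modulo $\hbar$. Let
$$\bfr(z)=\bfr_0z^{-1}+\bfr_1z^{-2}+\cdots$$
be the value of $(\mathrm R(z)-1)/\hbar$ at $t_\alpha=\hbar=0$. Let $\frakg(\Bbbk)$ be the space of operators spanned over $\Bbbk$ by the matrix coefficients of $\bfr_0$, and let $\hg(\Bbbk)$ be spanned by those of all the $\bfr_l$, see \S\ref{sec:R}. Thus $\frakg(\Bbbk)$ is the non-equivariant Maulik--Okounkov Lie algebra over $\Bbbk$. Okounkov's conjecture is the equality $\ch\frakg_{\mp v}(\bbQ)=A_v(q^{\pm1})$. We call $v$ a root if $A_v\neq0$.

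\begin{theorem}\label{thm:B}
Let $\Bbbk$ be a field of characteristic $p>0$ and let $v\in\bbN I$ be nonzero.
\begin{enumerate}
\item We have $\ch\hg_{\mp v}(\Bbbk)=A_v(q^{\pm1})/(1-q^{-1})$.
\item If $v$ is a root, then $\ch\frakg_{\mp v}(\Bbbk)=A_v(q^{\pm1})$ if and only if $v\notin p\,\bbN I$.
\end{enumerate}
\end{theorem}

We use the theorem of \cite{SV} in characteristic zero. What has to be shown is that nothing is lost modulo $p$. In \cite{SV} an element of the COHA is recovered from its action on the vacuum vectors. For $\Y$ this breaks down modulo $p$, see Remark~\ref{rem:vac}. We work instead with the loop-nilpotent subalgebra of $\Y$. Its classical limit is a Poisson algebra $B$, whose cotangent space at the origin is a Lie algebra $\hn$ which controls $\Y$. The main step is Proposition~\ref{prop:Lie}, which says that $\hn$ acts faithfully modulo $p$. To prove it, we extend the action of $\hn$ on two vectors to a map of vector bundles over $\operatorname{Spec}B$, show that this map has constant rank, and compute it at generic points.

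Several ingredients come from earlier work. The generators of the loop-nilpotent algebra and its commutativity at $\hbar=0$ are due to Jindal and Negu\c{t} \cite{JN}, see also \cite{MW}. Its realization by difference operators goes back to \cite{GKLO}, \cite{BFN}. We reprove these facts in Lemma~\ref{lem:L}, in the form we need. Section~\ref{sec:B} adapts classical arguments on Hopf algebras, due to Borel and to Milnor and Moore \cite{MM}. The auxiliary Proposition~\ref{prop:PBW} is an integral counterpart of the PBW theorem and support lemma of \cite{DM}, \cite{D}. For generation by tautological classes in characteristic zero, see \cite{DH}. Divided power forms of Yangians of classical type are constructed algebraically in \cite{CHH}.

\subsection{Notation}

Homology means Borel--Moore homology, and $\eu$ is the equivariant Euler class. We set $\eps=-\hbar$. Let $R_+\subset R$ be the ideal generated by $\hbar$ and the $t_\alpha$. For an $R$-module $M$ we write $\ol M=M/R_+M$. The character of a graded group or vector space is $\ch M=\sum_l\rk(M_l)\,q^{-l}$.

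Let $(\delta_i)$ be the basis of $\bbZ I$. Let $c_{ij}=(\delta_i,\delta_j)$ be $2\delta_{ij}$ minus the number of arrows $i\to j$ in the double of $Q$. For $v\in\bbN I$ set $G_v=\prod_iGL_{v_i}$, with Lie algebra $\gl_v$. The \emph{height} of $v$ is $\sum_iv_i$. The ring $\Lambda_v=H^\bullet_{G_v}$ consists of the integral polynomials in the Chern roots $u_{i,k}$ which are symmetric in each color $i$. We set $R_w=R\otimes\Lambda_w$.

\section{Cohomological Hall algebras}

\subsection{The Nakajima quiver varieties}

Our conventions are those of \cite[\S2]{SV}. The variety $\frakM(v,w)$ classifies the framed representations $(V,W)$ of the double of $Q$ which satisfy the moment map equation and are generated by $W$. Its dimension is $2d_{v,w}=2\,v\cdot w-(v,v)$. The maps $\alpha$, $\alpha^*$, $V_i\to W_i$, $W_i\to V_i$ have the $T$-weights $t_\alpha$, $\hbar-t_\alpha$, $0$, $\hbar$. For pairs of $I$-graded bundles $\calU=(\calV,\calW)$ and $\calU'=(\calV',\calW')$ we set
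$$\la\calU,\calU'\ra=\sum_{\alpha:i\to j}\Hom(\calV_i,\calV'_j)(t_\alpha)
+\sum_i\Hom(\calV_i,\calW'_i)-\sum_i\Hom(\calV_i,\calV'_i)$$
and $[\calU,\calU']=\la\calU,\calU'\ra+\la\calU',\calU\ra^*(\hbar)$. Here $\alpha$ runs over the arrows of $Q$. If $\calU$ is the tautological pair, the tangent bundle is $[\calU,\calU]$. We use the polarization $\la\calU,\calU\ra$.

Let $F_{v,w}$ and $F^\vee_{v,w}$ be the summands of $F_w$ and $F_w^\vee$. A class in $H_{2d_{v,w}-2l}$ has degree $l$. The vacuum vectors $\phi_w$, $\phi_w^\vee$ are the fundamental classes for $v=0$. Let $H_{v,w}=H^\bullet(\frakM(v,w),\bbZ)$ and $H_w=\bigoplus_vH_{v,w}$.

\begin{lemma}\label{lem:F}\hfill
\begin{enumerate}
\item The non-equivariant homology groups of $\frakM(v,w)$ and $\frakL(v,w)$ are free and even. The $R_w$-modules $F_{v,w}$, $F_{v,w}^\vee$ are free, and the intersection pairing between them is perfect.
\item The map $\Lambda_v\to H_{v,w}$ is surjective.
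\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[thm.~7.3.5]{N}. Its proof, by attracting sets and decomposition of the diagonal, does not use the absence of loops. Part (b) is \cite[thm.~1.1]{MN}.
\end{proof}

As in \cite{MO} we multiply the pairing by $(-1)^{d_{v,w}}$. The transpose is denoted by $(-)^\T$.

\subsection{The cohomological Hall algebras}

Let $\calX_\Pi(v)=\mu^{-1}(0)/G_v$ be the stack of $v$-dimensional modules over the preprojective algebra, and let $\calX_\Pi^\vee(v)$ be the substack of nilpotent modules. Set
$$\Y_v=H_\bullet^T(\calX_\Pi(v)),\qquad\Y_v^\vee=H_\bullet^T(\calX^\vee_\Pi(v)),$$
with $H_{-(v,v)-2l}$ in degree $l$. The products on $\Y=\bigoplus\Y_v$ and $\Y^\vee=\bigoplus\Y_v^\vee$, and the actions on $F_w$ and $F_w^\vee$, are composed of refined Gysin maps and proper direct images, see \cite[\S2.2]{SV}, \cite{YZ}. Hence they are defined over $\bbZ$. They preserve the degree. The left factor is attached to the subobject $\calU'$ and the right factor to the quotient $\calU''$. We multiply products and actions by the sign $(-1)^{\rk\la\calU'',\calU'\ra}$ dictated by the polarization, which is left implicit in \cite{SV}.

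The direct image from $\mu^{-1}(0)$ to the ambient vector space is a homomorphism from $\Y$ to the shuffle algebra $\calS=\bigoplus_vR\otimes\Lambda_v$, see \cite{YZ}. The product $f*g$ in $\calS$ is the sum of $f(u)g(u')\prod\zeta(u,u')$ over all ways to distribute the variables between $f$ and $g$. If $u$, $u'$ have the colors $i$, $j$, then
$$\zeta(u,u')=\Big(\frac{u'-u+\eps}{u'-u}\Big)^{\delta_{ij}}
\prod_{\alpha:i\to j}(u'-u+t_\alpha)\prod_{\alpha:j\to i}(u-u'+t_\alpha+\eps).$$

\begin{lemma}\label{lem:nil}
The $R$-module $\Y^\vee$ is free. Given $v$ and $l$, if all $w_i$ are large then $y\mapsto y\phi_w^\vee$ yields isomorphisms $\Y_v^\vee\otimes_RR_w\to F_{v,w}^\vee$ and $\ol\Y{}_v^\vee\to H_\bullet(\frakL(v,w))$ in degrees $\leqslant l$.
\end{lemma}

\begin{proof}
We argue as in \cite[prop.~2.4]{SV}. The map is the pullback to the vector bundle $\Hom_I(W,\calV)$ over $\calX_\Pi^\vee(v)$, followed by the restriction to the open subset $\frakL(v,w)$. The complement consists of non-surjective maps, so its codimension tends to infinity with $w$. This proves the bijectivity, with or without equivariance. By Lemma~\ref{lem:F} the non-equivariant homology of $\calX_\Pi^\vee(v)$ is free and even. Hence it equals $\ol\Y{}_v^\vee$, and $\Y_v^\vee$ is free.
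\end{proof}

\subsection{The loop-nilpotent algebra}

\subsubsection{Flag classes}
Let $X_v$ be the space of $v$-dimensional representations of $Q$. Set
$$Z_v=\{(\mathsf x,\omega)\in X_v\times\gl_v\,;\,[\omega,\mathsf x]=0\},$$
where $\omega$ has the $T$-weight $\eps$. Consider the open subset $\{\operatorname{Re}\operatorname{tr}(\omega\mu)>0\}$ of $T^*X_v\times\gl_v$. It is a bundle of half-spaces both over $T^*X_v\setminus\mu^{-1}(0)$ and over $(X_v\times\gl_v)\setminus Z_v$. Taking relative cohomology, we get the usual dimensional reduction isomorphism
$$\Y_v\simeq H_\bullet^{G_v\times T}(Z_v).$$
It commutes with the maps to $\calS$, and it also holds without $T$. Let $Z_v^0\subset Z_v$ be the locus where $\omega$ is nilpotent. Set $L_v=H_\bullet^{G_v\times T}(Z_v^0)$ and $L=\bigoplus_vL_v$.

The spectrum of $\omega$ defines a map from $Z_v$ to $\bbA^{(v)}=\prod_i\Sym^{v_i}\bbA^1$. A \emph{word} is a sequence $\bfm=(v_j,f_j)_{1\leqslant j\leqslant s}$ with $v_j\neq0$ and $f_j\in\Lambda_{v_j}$. Set $v=\sum v_j$ and define $\pi:\bbA^s\to\bbA^{(v)}$ by $\pi(\bfz)=\sum v_j[z_j]$. Let $P\subset G_v$ be the stabilizer of a flag with successive quotients of dimensions $v_1,\dots,v_s$. Let $\mathfrak u$ be the nilradical of its Lie algebra. Let $X_P\supset X_U$ be the subspaces of $X_v$ which preserve, respectively strictly lower, the flag. We let $\bfz\in\bbA^s$ act by $z_j$ on the $j$th quotient.

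On the smooth variety $G_v\times_P(X_P\times(\bbA^s+\mathfrak u))$ the commutator $[\omega,\mathsf x]$ is a section of the bundle with fiber $X_U$. We multiply its localized Euler class by $f_1\cdots f_s$ and push it forward to a class
$$\xi(\bfm)\in H_\bullet^{G_v\times T}(Z_v\times_{\bbA^{(v)}}\bbA^s).$$
Let $\xi_*(\bfm)\in\Y_v$ be its direct image. Let $\xi_\bfz(\bfm)$ be its Gysin restriction to the fiber over $\bfz$, where we forget $T$ unless $\bfz=0$. By localization on $G_v/P$, the image of $\xi_0(\bfm)\in L_v$ in $\calS$ is
\begin{equation}\label{M}
M_{v_1,f_1}*\cdots*M_{v_s,f_s},\qquad M_{v,f}=f\cdot\prod_{i,k,k'}(u_{i,k}-u_{i,k'}+\eps).
\end{equation}
The image of $\xi_*(\bfm)$ is \eqref{M} divided by $\eps^s$.

The generalized eigenspaces of $\omega$ identify the fiber of $Z_v/G_v$ over $\sum_cv(c)[c]$ with $\prod_cZ^0_{v(c)}/G_{v(c)}$. The blocks of $X_P$ and $X_U$ between distinct eigenspaces coincide, and $[\omega,-]$ is invertible on them. Therefore
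\begin{equation}\label{fact}
\xi_\bfz(\bfm)=\boxtimes_c\,\xi_0(\bfm_c),
\end{equation}
where $\bfm_c$ is the subword formed by the letters with $z_j=c$.

\subsubsection{Difference operators}
Let $D=\bigsqcup_iD_i$ be a finite ordered $I$-colored set. We attach a variable $a_k$ to each $k\in D$. For $n\in\bbN^D$ let $U_n$ be the colored collection of the $a_k+m\hbar$ with $0\leqslant m<n_k$. We equip $\bigoplus_n[n]\,K(a)$ with the associative product
$$[n]f(a)\cdot[n']g(a)=[n+n']\,f(a+n'\hbar)\,g(a)\prod\zeta(u,u'),$$
where $u$ runs over $U_{n+n'}\setminus U_{n'}$ and $u'$ over $U_{n'}$. Since $\zeta(u,u+\hbar)=0$ for equal colors, the map $f\mapsto\sum_n[n]f(U_n)$ is an algebra homomorphism on $\calS$.

Set $r_k=\eps[\delta_k]$. Then $a_kr_{k'}=r_{k'}(a_k+\delta_{kk'}\hbar)$, and $r_kr_{k'}\zeta(a_{k'},a_k)=r_{k'}r_k\zeta(a_k,a_{k'})$ for $k\neq k'$. The ordered monomial $r^n$ is a nonzero multiple of $[n]$. Let $\calO_D$ be obtained from $R[a]$ by inverting all $a_k-a_{k'}+\chi$ with $k\neq k'$ and $\chi$ a weight of $T$. Then $\calB_D=\bigoplus_nr^n\calO_D$ is a ring, and it is commutative modulo $\eps$. The bracket $[-,-]/\eps$ induces the Poisson bracket
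\begin{equation}\label{poisson}
\{a_k,a_{k'}\}=0,\qquad\{r_k,a_{k'}\}=\delta_{kk'}r_k,\qquad
\{r_k,r_{k'}\}=\frac{c_{ij}\,r_kr_{k'}}{a_{k'}-a_k},
\end{equation}
where in the last formula $k\in D_i$ and $k'\in D_j$ are distinct. The polynomial $M_{v,f}$ vanishes on $U_n$ if some $n_k$ exceeds $1$. Its image lies in $\calB_D$, and modulo $R_+$ it is
\begin{equation}\label{tau}
\sum_Jf(a_J)\prod_{k\in J}r_k\prod_{k<k'\in J}\eta_{kk'},\qquad\eta_{kk'}=\pm(a_k-a_{k'})^{c_{ij}}.
\end{equation}
Here $J$ runs over the subsets of $D$ with $v_i$ elements of color $i$. The sign depends only on the colors, and $\eta_{kk'}=\eta_{k'k}$.

We view a multipartition $\lambda$ of $v$ as an element of $\bbN^D$, where $D$ is the set of its parts. Let $S_\lambda$ be its stabilizer among the color preserving permutations. We fix a total order which refines the dominance order.

\begin{lemma}\label{lem:L}\hfill
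\begin{enumerate}
\item The $R$-module $L$ is free. It is identified with the subalgebra of $\calS$ generated by the $M_{v,f}$, and $[L,L]\subset\eps L$.
\item For every prime $p$ the map $\ol L\otimes\bbF_p\to\prod_D\ol\calB_D\otimes\bbF_p$ is injective.
\item Let $\lambda$ be the largest multipartition such that $r^\lambda$ occurs in a given nonzero element of $\ol L_v\otimes\bbF_p$. Then the coefficient of $r^\lambda$ is $g\prod_{k<k'}\eta_{kk'}^{\min(\lambda_k,\lambda_{k'})}$ with $g\in\bbF_p[a]^{S_\lambda}$. Every such $g$ arises from an element whose monomials are all dominated by $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_\lambda\subset Z_v^0$ be the stratum where $\omega$ has Jordan type $\lambda$. It is a vector bundle over a nilpotent orbit. Its equivariant homology is $R[a]^{S_\lambda}$, the Chern roots of $V$ being $U_\lambda$. These modules are free and even. So $L_v$ is free and is filtered with these quotients, and $\ol L_v$ is the homology of $Z_v^0/G_v$.

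Take a word for which $v_1,\dots,v_s$ are the columns of $\lambda$. Then $\xi_0(\bfm)$ is supported on the strata dominated by $\lambda$. Over the orbit of type $\lambda$ the flag is formed by the kernels of the powers of $\omega$, and every $\mathsf x$ commuting with $\omega$ preserves it. The kernel of $[\omega,-]:X_P\to X_U$ then has dimension $\sum_j\dim X_{v_j}=\dim X_P-\dim X_U$, so the section is transversal. Hence the restriction of $\xi_0(\bfm)$ to $Z_\lambda$ is
$$g=\prod_jf_j\big(a_k+(\lambda_k-j)\hbar\,;\,\lambda_k\geqslant j\big).$$
These products span $R[a]^{S_\lambda}$. Thus $L_v=\bigoplus_\lambda L_\lambda$, where $L_\lambda\simeq R[a]^{S_\lambda}$ consists of linear combinations of such classes.

The exponent of any monomial $r^n$ in the image of \eqref{M} is a sum of indicator functions of sets $J_j$ of sizes $v_j$. So $n$ is dominated by $\lambda$, and $n=\lambda$ forces $J_j=\{k\,;\,\lambda_k\geqslant j\}$. The coefficient of $r^\lambda$ is therefore $g$ times a fixed unit of $\calO_D$. This unit reduces modulo $R_+$ to the product in (c). By triangularity, $L\to\prod_D\calB_D$ is injective, and it stays injective modulo $\eps$ and modulo $(p,R_+)$. All the claims follow.
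\end{proof}

\subsection{The classical limit}\label{sec:B}

Fix a prime $p$. Set $B=\ol L\otimes\bbF_p$ and $B_D=\ol\calB_D\otimes\bbF_p$. By Lemma~\ref{lem:L}, $B$ is a reduced commutative Poisson algebra. It is graded by the height, with augmentation ideal $B_+$. For a $B$-module $E$ we write $E|_0=E/B_+E$.

Given $D=D'\sqcup D''$, replace $a_k$ by $a_k+\sigma$ for $k\in D'$ and expand in $\sigma^{-1}$. This takes \eqref{tau} to a series whose coefficients are combinations of the $M_{v',f'}\otimes M_{v'',f''}$, independent of $D'$ and $D''$. So we get an algebra homomorphism which preserves the height,
$$\nabla:B\to(B\otimes B)((\sigma^{-1})).$$
We have $\nabla b\equiv1\otimes b$ modulo $B_+\otimes B$, and $\nabla b\equiv\tau(b)\otimes1$ modulo $B\otimes B_+$. Here $\tau:B\to B[\sigma]$ is the translation, which is the identity at $\sigma=0$.

Let $E$ be a $B$-module graded by a height which is bounded below. A \emph{coaction} on $E$ is a height preserving additive map $\nabla:E\to(B\otimes E)((\sigma^{-1}))$ such that $\nabla(be)=\nabla(b)\nabla(e)$ and $\nabla e\equiv1\otimes e$ modulo $B_+\otimes E$. No associativity is required.

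\begin{lemma}\label{lem:Hopf}
A module with a coaction is free.
\end{lemma}

\begin{proof}
Let $(e_j)$ be homogeneous lifts of a homogeneous basis of $E|_0$. They generate $E$. Suppose that $\sum b_je_j=0$, and choose $e_j$ of maximal height with $b_j\neq0$. Apply $\nabla$ and project the second factor to $E|_0$. The coefficient of $e_j$ is $\tau(b_j)\neq0$, a contradiction.
\end{proof}

Let $\Omega$ and $\Omega_D$ be the modules of differentials of $B$ and $B_D$ over $\bbF_p$.

\begin{lemma}\label{lem:poly}\hfill
\begin{enumerate}
\item $\ol L$ is a polynomial ring over $\bbZ$ on homogeneous elements $M_j=M_{v_j,f_j}$, $j\in\mathsf J$.
\item The map $\Omega\to\prod_D\Omega_D$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\nabla(db)=(1\otimes d)\nabla b$ defines a coaction on $\Omega$. So if $(b_j)$ lifts a homogeneous basis of $B_+/B_+^2$, then $(db_j)$ is a basis of $\Omega$. Suppose that $\Theta$ is a nonzero polynomial relation of minimal height among the $b_j$. Its partial derivatives are relations too, so they are zero. Thus $\Theta$ is a $p$th power. As $B$ is reduced, this contradicts minimality. Hence $B$ is a polynomial ring.

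The number of its generators in each dimension vector and degree is determined by the character of $\ol L$, so it does not depend on $p$. Therefore $\ol L_+/\ol L{}_+^2$ is a free abelian group. It has a homogeneous basis of elements of the form $M_{v,f}$. This proves (a).

Let $\calK$ be the kernel in (b). Suppose that $\alpha\in\calK$ is nonzero and homogeneous, of minimal height. The pullback $\nabla^*\alpha$ has coefficients in $\calK\otimes B\oplus B\otimes\calK$. By minimality they lie in $\calK\otimes1\oplus1\otimes\calK$. So $\nabla^*d\alpha$ has no component in $\Omega\otimes\Omega$. If $d\alpha\neq0$, choose $b_j$ of maximal height such that $db_j$ occurs in $d\alpha$. Project this component to $\Omega\otimes\Omega|_0$ and take the coefficient of $db_j$ in the second factor. Up to sign, we get the translate of the contraction of $d\alpha$ with $\partial/\partial b_j$, which is not zero. Therefore $d\alpha=0$.

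On a smooth $\bbF_p$-algebra, the Cartier operator takes closed $1$-forms to $1$-forms, commutes with pullbacks, and has the exact forms as its kernel \cite[thm.~7.2]{K}. It takes $\alpha$ to an element of $\calK$ of smaller height, hence to zero. So $\alpha=db$, and the image of $b$ in each $B_D$ is a $p$th power. Let $\lambda$ and $g$ be attached to $b$ by Lemma~\ref{lem:L}(c). Then $\lambda=p\nu$ and $g=h^p$ with $h\in\bbF_p[a]^{S_\nu}$. Let $b'\in B$ be the element which the same lemma attaches to $\nu$ and $h$. The leading multipartition of $b-(b')^p$ is smaller than $\lambda$. By induction $b\in B^p$. Thus $\alpha=0$, a contradiction.
\end{proof}

\subsection{Divided powers}

Let $x_{v,f}\in\Y_v$ be the class $\xi_*$ of the one letter word $(v,f)$. We have $x_{v,f}=f\,x_{v,1}$. Set
$$\hn_v=\Lambda_v\,x_{v,1}\subset\ol\Y_v,\qquad\hn=\bigoplus_{v\neq0}\hn_v,\qquad x_j=x_{v_j,f_j}.$$
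Fix an order on $\mathsf J$. For $n\in\bbN^{(\mathsf J)}$ let $x^n$ be the ordered monomial, and set $|n|=\sum n_j$ and $n!=\prod n_j!$.

\begin{proposition}\label{prop:PBW}\hfill
\begin{enumerate}
\item The non-equivariant homology of $\calX_\Pi(v)$ is free and even. The $R$-module $\Y$ is free, it embeds in $\calS$, and $\Y\otimes_RK=L\otimes_RK$.
\item $\ol\Y$ has a homogeneous basis $(x^{[n]})$ such that $x^n\in n!\,x^{[n]}+\sum_{|n'|<|n|}\bbZ\,x^{[n']}$.
\item Division by $\eps$ gives an isomorphism $\ol L_+/\ol L{}_+^2\to\hn$, which takes the Poisson bracket to the commutator. We have $\ch\hn_v=A_v(q)/(1-q^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first forget $T$. Let $\chi:Z_v/G_v\to\bbA^{(v)}$ be the spectrum, and let $\calH$ be the sum of the cohomology sheaves of $\chi_!\bbZ$. Its stalk at $\sum v(c)[c]$ is the graded dual of $\bigotimes_c\ol L_{v(c)}$.

For $n$ with $\sum n_jv_j=v$, let $\bfm_n$ be the ordered word in which $(v_j,f_j)$ occurs $n_j$ times. Let $s=|n|$. Since $\bbA^s$ is smooth, the class $\xi(\bfm_n)$ is the same as a morphism
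\begin{equation}\label{mor}
\chi_!\bbZ\to\pi_*\bbZ_{\bbA^s}[-k]
\end{equation}
for an even integer $k$. On stalks it is given by the classes $\xi_\bfz(\bfm_n)$. By \eqref{fact} and the commutativity of $\ol L$, such a class does not change if we permute coordinates of $\bfz$ which carry equal letters. So the induced map $\calH\to\pi_*\bbZ$ lands in the invariants under these permutations. The invariants form the direct image $\mathcal F_n$ of the constant sheaf by the finite map $\prod_j\Sym^{n_j}\bbA^1\to\bbA^{(v)}$.

As $n$ varies, the points of $\prod_j\Sym^{n_j}\bbA^1$ over $\sum v(c)[c]$ correspond to the tensor products of monomials in the $M_j$ which lie in $\bigotimes_c\ol L_{v(c)}$. These form a basis by Lemma~\ref{lem:poly}(a). Hence
$$\calH\simeq\bigoplus_n\mathcal F_n.$$
Now $H_c^\bullet(\mathcal F_n)$ is $\bbZ$, placed in degree $2|n|$. So the Leray spectral sequence of $\chi$ degenerates, and the homology of $Z_v/G_v$ is free and even. Thus $\Y_v$ is free and this homology is $\ol\Y_v$.

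The dual of the Leray filtration is an increasing filtration on $\ol\Y_v$ whose $s$th quotient has a basis indexed by the $n$ with $|n|=s$. Lift these bases to homogeneous elements $x^{[n]}$. The class $\xi_*(\bfm_n)$ is obtained by applying $H_c^{k+2s}$ to \eqref{mor}. The morphism \eqref{mor} vanishes on the truncation of $\chi_!\bbZ$ in degrees $<k$, and the map $\bbA^s\to\prod_j\Sym^{n_j}\bbA^1$ has degree $n!$. So $\xi_*(\bfm_n)$ equals $n!\,x^{[n]}$ modulo lower terms.

It follows that the equivariant classes $\xi_*(\bfm_n)$ form a basis of $\Y\otimes\bbQ$ over $R\otimes\bbQ$. Their images in $\calS$ are the $\eps^{-|n|}M^n$, and the ordered monomials $M^n$ form a basis of $L$. This proves (a). It also shows that $\xi_*(\bfm_n)=x^n$, whence (b).

We now have $M_{v,f}=\eps x_{v,f}$ in $\Y$. So division by $\eps$ maps $\ol L_+$ onto $\hn$ and kills $\ol L{}_+^2$. The induced map is injective by (b), and it respects the brackets by definition. Finally, we have
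$$\sum_v\ch(\ol\Y_v)\,y^v=\Exp\Big(\sum_v\frac{A_v(q)}{1-q^{-1}}\,y^v\Big),$$
see \cite{D} or \cite[(1.2)]{SV}. Together with (b), this gives the character of $\hn_v$.
\end{proof}

Comparing images in $\calS$ shows that $M_{v,f}=\pm f\cap[\calX_\Pi(v)]^{\mathrm{vir}}$, where the virtual class is the localized Euler class of $\mu$ and the sign is given by the parity of the height. In particular $x_{v,1}$ has degree $(v,v)/2-1$.

\section{Yangians}

\subsection{Restriction to fixed points}\label{sec:res}

Fix a prime $p$ and a tuple $\bfw=(w_1,\dots,w_s)$ with sum $w$. The fixed locus of the center of $\prod G_{w_k}$ in $\frakM(w)=\bigsqcup_v\frakM(v,w)$ is $\frakM(\bfw)=\prod\frakM(w_k)$. It carries tautological pairs $\calU_k$, and its homology is $F_\bfw=\bigotimes F_{w_k}$. Let $\calO$ be the localization of $\bigotimes R_{w_k}$ at the prime ideal $(p,R_+)$.

For $k\neq k'$, the Euler class of each summand of $\la\calU_k,\calU_{k'}\ra$, twisted by any weight of $T$, is invertible over $\calO$. Indeed, the scalars of $G_{w_k}$ act on this bundle with weight $\pm1$. So its Euler class is not a zero divisor modulo $(p,R_+)$, by the Atiyah--Bott lemma. We define
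$$\res:F_w\otimes_{R_w}\calO\to F_\bfw\otimes\calO,\qquad
\gamma\mapsto\gamma|_{\frakM(\bfw)}\Big/\prod_{k\neq k'}\eu\la\calU_k,\calU_{k'}\ra.$$
This map is surjective by the self-intersection formula. For each $v$ both sides are free of the same rank, so it is invertible.

Let $\xi$ be a family of $R_w$-linear operators on the modules $F_w$. We write $\Delta_\bfw(\xi)$ for the reduction of $\res\circ\,\xi\circ\res^{-1}$ modulo $R_+$, and $\xi^{(k)}$ for the action on the $k$th factor. We call $\xi$ \emph{primitive} if $\Delta_\bfw(\xi)=\sum_k\xi^{(k)}$ for all $\bfw$. This depends only on $\xi$ modulo $R_+$, and not on $p$. An operator on $F_\bfw$ has \emph{type} $(v_1,\dots,v_s)$ if it adds $v_k$ to the dimension vector of the $k$th factor.

\begin{lemma}\label{lem:res}\hfill
\begin{enumerate}
\item The elements of $\hn$ are primitive.
\item For $x\in\Y_v$, all types which occur in $\Delta_\bfw(x)$ lie in $(\bbN I)^s$. The component which adds $v$ to the $k$th factor is $x^{(k)}$.
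\item For $y\in\Y_v^\vee$, all types which occur in $\Delta_\bfw(y^\T)$ lie in $(-\bbN I)^s$. The component which adds $-v$ to the $k$th factor is $(y^\T)^{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frakP$ be the Hecke correspondence of surjections $\calU\to\calU''$ with unframed kernel $\calU'$ of dimension $v$. It is the zero locus of the moment map in the smooth variety of such surjections without relations. Its virtual tangent bundle is $[\calU,\calU]-[\calU',\calU'']$. Up to the signs fixed above, $M_{v,f}$ acts by convolution with $f\cap[\frakP]^{\mathrm{vir}}$.

The fixed locus in $\frakP$ is a disjoint union of products $\prod\frakP_k$ of Hecke correspondences, one for each type in $(\bbN I)^s$ with sum $v$. We apply the localization formula. It shows that the corresponding component of $\res\circ M_{v,f}\circ\res^{-1}$ is the kernel of $\bigotimes M_{v_k,1}$ multiplied by
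\begin{equation}\label{kernel}
f\prod_{k\neq k'}\frac{\pm\eu[\calU'_k,\calU''_{k'}]\,\eu\la\calU''_k,\calU''_{k'}\ra}{\eu\la\calU_k,\calU_{k'}\ra}
=f\prod_{k\neq k'}\frac{h(\calU'_k,\calU''_{k'})}{\eu\la\calU'_k,\calU'_{k'}\ra}.
\end{equation}
Here the sign is $(-1)^{\rk\la\calU''_{k'},\calU'_k\ra}$, and
$$h(\calU',\calU'')=\eu\big(\la\calU'',\calU'\ra(-\hbar)\big)\big/\eu\la\calU'',\calU'\ra\equiv1\mod\hbar.$$
Since $\calU'_k=\calU_k-\calU''_k$, the class \eqref{kernel} comes from the cohomology of $\frakM(\bfw)^2$ over $\calO$. If two of the $v_k$ are nonzero, the component is therefore divisible by $\eps^2$. If $v_k=v$, it equals $g_k\,M_{v,f}^{(k)}\,g_k^{-1}$, where $g_k$ is the multiplication by $\prod_{k'\neq k}h(\calU_k,\calU_{k'})$. Dividing by $\eps$, we get (a).

The restriction on the types, and the formula $g_kx^{(k)}g_k^{-1}$ for the extreme components, are preserved by products and by $K$-linear combinations. So they hold for all $x\in\Y_v$, by Proposition~\ref{prop:PBW}(a). This gives (b).

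Over the fraction field of $R_w$ we have $F_w^\vee=F_w$, and $y$ acts through its image in $\Y$. The map $\res$ preserves the signed pairings up to multiplication by a class congruent to $1$ modulo $\hbar$. So (c) follows by transposing the same formula.
\end{proof}

\subsection{The Cartan subalgebra}

The algebra $\rmC$ has an $R$-basis of \emph{monomials}. A monomial is the product of $\prod_i\binom{v_i}{m_i}\binom{w_i}{m'_i}$ with a monomial in the classes $c_l(\calV_i)$, $c_l(\calW_i)$, $l\geqslant1$. Its \emph{size} is its degree plus $\sum_i(m_i+m'_i)$. For a monomial $h$ and $s=3$, the Whitney and Vandermonde formulas give
\begin{equation}\label{Dh}
\Delta_\bfw(h)=1\otimes h\otimes1+\text{terms whose middle factor has smaller size}.
\end{equation}

\begin{lemma}\label{lem:C}
The algebra $\ol\rmC\otimes\bbF_p$ acts faithfully on $\bigoplus_w\ol F_w\otimes\bbF_p$.
\end{lemma}

\begin{proof}
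The products of binomial coefficients are linearly independent periodic functions modulo $p$. So a nonzero element specializes to a nonzero polynomial in the Chern classes for some $v$, $w$ with all $v_i$ and $w_i-v_i$ as large as we wish. Restrict it to the product of the Grassmannians of quotients $W_i\to V_i$, which lies in $\frakM(v,w)$. The equivariant cohomology of this product is $\Lambda_v\otimes\Lambda_{w-v}$. In low degrees, the Chern classes of the $\calV_i$ and $\calW_i$ are free generators of this ring.
\end{proof}

\subsection{The R-matrices and the Yangian}\label{sec:R}

We recall some facts from \cite[\S\S3--5]{MO}, see also \cite[\S3]{SV}. For $s=2$ there are two stable envelopes. They are given by Lagrangian cycles with integer coefficients. Their composites $S_+$, $S_-$ with $\res$ are triangular in opposite directions with respect to the type. Both are congruent to $1$ modulo $\hbar$, see \cite[\S3.7]{MO}. The R-matrix is $\mathrm R=S_-^{-1}S_+$.

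In the first factor we keep only the equivariance under $T$ and the scalars $\bbG_m\subset G_w$, with parameter $z$. The denominators of $\mathrm R$ are then monic in $z$. Expanding $(\mathrm R-1)/\hbar$ in $z^{-1}$ and reducing modulo $R_+$, we get a series $\bfr(z)=\sum_{l\geqslant0}\bfr_lz^{-l-1}$ of operators on $H_w\otimes\ol F_{w'}$. It has degree $-1$. It satisfies the unitarity relation $\bfr_{21}(-z)=-\bfr_{12}(z)$, and it depends only on the difference of the parameters of the two factors.

A matrix coefficient in the first factor is an operator on all the $\ol F_{w'}$. For a field $\Bbbk$, the spaces $\frakg(\Bbbk)$ and $\hg(\Bbbk)$ are spanned by the operators on $\bigoplus_{w'}\ol F_{w'}\otimes\Bbbk$ obtained in this way from $\bfr_0$, respectively from all the $\bfr_l$, with $w\in\{\delta_i\,;\,i\in I\}$. An operator has \emph{weight} $-v$ if it adds $v$ to the dimension vector.

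The Yangian $\bfY_K$ is generated by the matrix coefficients of $(\mathrm R-1)/\hbar$ for $w=\delta_i$. Since $\mathrm R$ is multiplicative in each argument, it contains the coefficients for all $w$, and these coefficients are primitive. They preserve the lattices $F_{w'}$. So the matrix coefficients of $\bfr(z)$ come from primitive elements of $\ol\bfY$. We also need the following two facts, see \cite[\S\S5.2--5.5]{MO}.
\begin{enumerate}[label=(Y\arabic*),leftmargin=12mm]
\item For $h\in\rmC$, the conjugate of $h$ by either stable envelope has no poles in $z$. Indeed $h$ lies in the Yangian, which acts on $F_\bfw\otimes\bbQ$.
\item For $x\in\frakg_{-v}(\bbQ)$, the component of $\bfr_0(x\phi_w\otimes\gamma)$ with first factor $\phi_w$ is $\pm(v\cdot w)\,\phi_w\otimes x\gamma$.
\end{enumerate}

\begin{theorem}[{\cite[thm.~4.13, cor.~1.2]{SV}}]\label{thm:SV}
We have $\bfY_K=\bfY_K^-\otimes\bfY_K^0\otimes\bfY_K^+$, where the three factors are the $K$-spans of the operators in $\Y$, $\rmC$ and $(\Y^\vee)^\T$. Further, $\ch\frakg_{-v}(\bbQ)=A_v(q)$.
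\end{theorem}

The transpose exchanges $\bfY$ with $\bfY^\vee$, and $\bfY^\pm$ with $\bfY^{\mp,\vee}$.

\section{From COHA's to Yangians}

\subsection{The embedding of the COHA modulo $p$}

\begin{proposition}\label{prop:Lie}
Let $x\in\hn\otimes\bbF_p$. If $x$ kills $\ol F_{0,\delta_i}\otimes\bbF_p$ and $\ol F_{\delta_i,\delta_i}\otimes\bbF_p$ for all $i\in I$, then $x=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the action as a Poisson bracket.}
Let $Q^i$ be obtained from $Q$ by adding a vertex $\infty$ and an arrow $i\to\infty$. We apply Section 2 to $Q^i$. Let $E^i$ be the part of its algebra $B$ which has dimension one at $\infty$. It is a $B$-module. By Proposition~\ref{prop:PBW}(c), $E^i|_0$ is the part of $\hn(Q^i)\otimes\bbF_p$ of dimension one at $\infty$.

The stack $\frakM(v,\delta_i)/\bbG_m$ is open in the preprojective stack of $Q^i$ of dimension $v+\delta_\infty$. Restriction to it commutes with left multiplication by $\ol\Y$, by the definition of the action. It kills the right multiples of $\hn$, because a stable representation has no nonzero unframed quotient. So the restriction
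\begin{equation}\label{EF}
E^i|_0\to\ol F_{\delta_i}\otimes\bbF_p
\end{equation}
takes the bracket with $b\in B_+$ to the action of the class of $b$ in $\hn\otimes\bbF_p$.

The component of the moment map at $\infty$ is determined by the traces of the others. Comparing images in $\calS$, we see that $x_{v+\delta_\infty,1}$ is, up to sign, the localized Euler class of the other components. Hence $x_{v+\delta_\infty,f}$ restricts to $\pm f$, and \eqref{EF} is surjective by Lemma~\ref{lem:F}(b). The character of $H_{v,\delta_i}$ is the Kac polynomial of $Q^i$ in dimension $v+\delta_\infty$, see \cite{CV}, and \cite[thm.~C]{BD} for quivers with loops. So both sides of \eqref{EF} have the same character, and \eqref{EF} is invertible.

\smallskip
\emph{Step 2: a map of $B$-modules.}
We compute in $E^i$ with sets $D\sqcup\{\infty\}$, and we write $z=a_\infty$. Then $E^i$ is a $B[z]$-module. It contains the elements
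$$\rho=r_\infty,\qquad m=\rho\sum_{k\in D_i}\frac{r_k}{z-a_k},$$
of dimensions $\delta_\infty$ and $\delta_i+\delta_\infty$. Set $N_1^i=B[z]\rho$ and $N_2^i=B[z]\rho+B[z]m$. Define a $B$-linear map
$$\theta:\Omega\to E=\bigoplus_i\big(E^i/N^i_1\oplus E^i/N^i_2\big),\qquad
\theta(db)=\big(\{b,\rho\},\{b,m\}\big)_{i\in I}.$$
We shift the heights of the summands so that $\theta$ preserves the height. We have $\Omega|_0=B_+/B_+^2=\hn\otimes\bbF_p$. By Step 1, the hypothesis implies that $x$ lies in the kernel of $\Omega|_0\to E|_0$. So it is enough to prove that $\theta$ is injective with a free cokernel.

\smallskip
\emph{Step 3: the cokernel is free.}
The component of $\nabla$ which has $\infty$ in the second factor is a coaction on $E^i$. We have
$$\nabla\rho=1\otimes\rho,\qquad\nabla m=1\otimes m+m'\,(1\otimes\rho),$$
where $m'\in(B_+\otimes\bbF_p[z])[[\sigma^{-1}]]$ is the expansion of $\sum_{k\in D'_i}r_k/(z-a_k-\sigma)$. Hence the formula
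$$\nabla(e_1,e_2)=(\nabla e_1,\ \nabla e_2-m'\,\nabla e_1)$$
defines a coaction on $E$. We claim that $\theta$ commutes with the coactions.

Consider the derivations $\partial=\sum_ka_k^n\,r_k\,\partial/\partial r_k$, where $n\in\bbN$ and $k$ runs over one color. Such a derivation multiplies the polynomial $f$ in \eqref{tau} by a power sum. So it preserves $B$, $E^i$ and $N_1^i$. It also preserves $N_2^i$, because $a_k^n/(z-a_k)$ and $z^n/(z-a_k)$ differ by a polynomial.

By \eqref{poisson}, the map $\nabla$ takes the Poisson bracket to the sum of three terms: the bracket in the first factor, the bracket in the second factor, and a mixed term. The mixed term of $P$ and $P'$ is a series in $\sigma^{-1}$ whose coefficients are linear combinations of expressions
$$(\partial\otimes1)P\cdot(1\otimes\partial')P'-(1\otimes\partial')P\cdot(\partial\otimes1)P'.$$
Write $\nabla b=\sum b'\otimes b''$. The mixed terms of $\nabla b$ with $1\otimes\rho$ and with $1\otimes m$ have coefficients in $B\otimes N_1^i$ and $B\otimes N_2^i$ respectively. The full bracket of $\nabla b$ with $m'$ has coefficients in $B\otimes B[z]$. By the Leibniz rule we obtain
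\begin{align*}
\nabla\{b,\rho\}&\equiv\sum b'\otimes\{b'',\rho\}&&\text{modulo }B\otimes N_1^i,\\
\nabla\{b,m\}-m'\,\nabla\{b,\rho\}&\equiv\sum b'\otimes\{b'',m\}&&\text{modulo }B\otimes N_2^i.
\end{align*}
This is the claim. So the cokernel of $\theta$ has a coaction, and it is free by Lemma~\ref{lem:Hopf}.

\smallskip
\emph{Step 4: $\theta$ is injective.}
Suppose that $\theta(\alpha)=0$. Write the image of $\alpha$ in $\Omega_D$ as $\sum_k(\alpha_k\,da_k+\alpha'_k\,dr_k)$. By \eqref{poisson}, the first component of $\theta(\alpha)$ at $i$ is represented by
$$-\rho\sum_{k\in D_i}\frac{\alpha'_kr_k}{z-a_k}.$$
It lies in $N_1^i$, so it has no poles in $z$. As this holds for all $i$, all the $\alpha'_k$ vanish. The second component is then represented by
$$-\rho\sum_{k\in D_i}\frac{\alpha_kr_k}{z-a_k}.$$
It lies in $N_2^i$. Taking residues, we find $\beta_i\in B[z]$, independent of $D$, such that $\alpha_k=\beta_i(a_k)$ for all $k\in D_i$.

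By \eqref{tau}, setting $r_k=0$ turns the image of an element of $B$ in $B_D$ into its image in $B_{D\setminus\{k\}}$, which does not involve $a_k$. So $\alpha_k$ vanishes at $r_k=0$, and the coefficients of $\beta_i$ vanish in $B_{D\setminus\{k\}}$. Since $D$ is arbitrary, $\beta_i=0$. Thus $\alpha$ vanishes in every $\Omega_D$, and $\alpha=0$ by Lemma~\ref{lem:poly}(b).
\end{proof}

\begin{remark}\label{rem:vac}
The vacuum vectors alone are not enough. Take the Jordan quiver and $p=2$. The element $c_1x_{2,1}$ of $\hn_2\otimes\bbF_2$ is nonzero by Proposition~\ref{prop:PBW}(c). By \eqref{xphi} below, it sends $\phi_1$ to $c_1^2$. This class vanishes modulo $2$ on the Hilbert scheme of two points. Being primitive, $c_1x_{2,1}$ kills every $\phi_w$.
\end{remark}

\begin{proposition}\label{prop:Y}
The algebra $\ol\Y\otimes\bbF_p$ acts faithfully on $\bigoplus_w\ol F_w\otimes\bbF_p$. The primitive elements of $\ol\Y$ form $\hn$.
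\end{proposition}

\begin{proof}
Let $x\in\ol\Y_v$ with $v\neq0$, and let $\bfw$ have length $s$. For a nonempty subset $J\subset\{1,\dots,s\}$ let $\Delta_J(x)$ be the operator attached to the subtuple $(w_k)_{k\in J}$, acting on the factors in $J$. Set
$$\Pi_s(x)=\sum_J(-1)^{s-|J|}\Delta_J(x).$$
If $x$ acts by zero modulo $p$, then so does $\Pi_s(x)$.

The value of $\Pi_s$ on a product of primitive elements is the sum over all ways to distribute them among the $s$ factors, leaving no factor empty. By Lemma~\ref{lem:res}(a) and Proposition~\ref{prop:PBW}(b), we get $\Pi_s(x^{[n]})=0$ if $|n|<s$. If $|n|=s$, then $\Pi_s(x^{[n]})$ is the sum of the distinct tensors $x_{j_1}\otimes\cdots\otimes x_{j_s}$ in which each $j$ occurs $n_j$ times, each taken with coefficient one. The division by $n!$ is legitimate because the modules are torsion free.

By Proposition~\ref{prop:Lie}, these tensors are linearly independent operators modulo $p$ as $\bfw$ varies. Given a nonzero combination of the $x^{[n]}$, take for $s$ the largest $|n|$ which occurs. Then $\Pi_s$ does not kill it, which proves the first claim. The second follows because $\Pi_s$ kills the primitive elements for $s\geqslant2$.
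\end{proof}

\subsection{The triangular decomposition and the isomorphism}

\begin{proposition}\label{prop:tri}
Let $x\otimes h\otimes y\in\ol\Y\otimes\ol\rmC\otimes\ol\Y{}^\vee$ act on $\bigoplus_w\ol F_w$ as $x\,h\,y^\T$.
\begin{enumerate}
\item This action is injective modulo every prime $p$.
\item Let $v\in\bbN I$ be nonzero. A primitive element of weight $-v$ lies in $\hn_v$. A primitive element of weight $v$ lies in $\ol\Y{}_v^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\bbF_p$ for (a) and over $\bbZ$ for (b). Each of the three factors acts faithfully, by Proposition~\ref{prop:Y} and Lemmas~\ref{lem:C}, \ref{lem:nil}. Let $\xi\neq0$ have weight $-\beta$. Write $\xi=\sum_\nu\xi_\nu$ with $\xi_\nu\in\ol\Y_{\nu+\beta}\otimes\ol\rmC\otimes\ol\Y{}_\nu^\vee$. Choose $\nu$ of maximal height such that $\xi_\nu\neq0$.

Take $s=3$ and consider the component of $\Delta_\bfw(\xi)$ of type $(\nu+\beta,0,-\nu)$. By Lemma~\ref{lem:res}, a term $\xi_{\nu'}$ can contribute to it only if $\nu'\geqslant\nu$, that is, only if $\nu'=\nu$. Writing $\xi_\nu=\sum x\otimes h\otimes y$, the component is
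$$\sum x^{(1)}\,\Delta_\bfw(h)\,(y^\T)^{(3)}.$$
Expand it along the monomials of $\rmC$ in the middle factor. Let $h$ be a monomial of maximal size which occurs in $\xi_\nu$. By \eqref{Dh}, its coefficient is given by the coefficient of $h$ in $\xi_\nu$, a nonzero element of $\ol\Y\otimes\ol\Y{}^\vee$ acting on the outer factors. So the component is nonzero for some $\bfw$. This proves (a).

If $\xi$ is primitive and $\beta\neq0$, this component must act on a single factor. So $h=1$, and either $\nu=0$ or $\nu=-\beta$. In both cases $\nu$ is the smallest possible index, hence $\xi=\xi_\nu$ lies in $\ol\Y$ or in $\ol\Y{}^\vee$. Now (b) follows from Proposition~\ref{prop:Y}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:A}$]
Fix homogeneous $R$-bases of $\Y$, $\rmC$, $\Y^\vee$ and of all the $F_w$. Take $N$ distinct triples of basis elements, and let $\xi_1,\dots,\xi_N$ be the corresponding operators $x\,h\,y^\T$. Their matrix entries form a matrix over $R$ with $N$ columns. Its maximal minors are homogeneous. By Proposition~\ref{prop:tri}(a), for each prime $p$ one of these minors is an integer prime to $p$. So the minors generate the unit ideal, and the matrix has a left inverse over $R$ which involves finitely many rows.

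This has two consequences. The $\xi_k$ remain linearly independent after any base change. Further, a $K$-linear combination of the $\xi_k$ which preserves all the $F_w$ has its coefficients in $R$. By Theorem~\ref{thm:SV} the operators $x\,h\,y^\T$ span $\bfY_K$. So they form an $R$-basis of $\bfY$, and
$$\bfY^-=\Y,\qquad\bfY^0=\rmC,\qquad\bfY^+=(\Y^\vee)^\T.$$
This proves (a), (b), (d) for $\bfY$. Transposing, we get them for $\bfY^\vee$.

The elements of $\Y^\T$ of nonzero weight kill the vacuum vectors. So do the monomials of $\rmC$ which are not in $\rmC^w$. Hence the map in (c) is surjective. It is injective by Lemma~\ref{lem:nil}, since a nonzero element of $\rmC^w$ has a nonzero image in $R_w$ for arbitrarily large $w$.
\end{proof}

\subsection{Okounkov's conjecture in positive characteristic}

We first compute a block of $\bfr(z)$. Assume that $v\cdot w>0$. The $\bbG_m$-equivariant cohomology of $\frakM(v,w)$ is $H_{v,w}[z]$. It is a quotient of $\Lambda_v[z]$, and $H_{v,w}$ is the image of the polynomials $f(u-z)$ with $f\in\Lambda_v$. By Proposition~\ref{prop:tri}(b), there is a $\bbZ[z]$-linear map
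$$\kappa_w:H_{v,w}[z]\to\hn_v((z^{-1}))$$
such that the component of $\bfr(z)(\gamma\otimes\gamma')$ with first factor $\phi_w$ is $\phi_w\otimes\kappa_w(\gamma)\gamma'$. Let $\Res$ denote the coefficient of $z^{-1}$. Set
$$P_w(z)=\prod_{i,k}(z-u_{i,k})^{w_i}.$$
In $T\times\bbG_m$-equivariant cohomology we have $P_w(z-\hbar)=0$, because the map $W\to V$ vanishes nowhere. We also have $M_{v,1}\phi_w=\pm P_w(z)$, because the Hecke correspondence is the zero locus of the map $V\to W$. Hence in $H_{v,w}[z]$ we get
\begin{equation}\label{xphi}
P_w(z)=0,\qquad x_{v,1}\phi_w=\pm P'_w(z).
\end{equation}

\begin{lemma}\label{lem:kappa}
For $f\in\Lambda_v[z]$ we have $\kappa_w(f)\equiv\pm P_w^{-1}f\,x_{v,1}$ modulo $\hn_v[z]$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a root, and we may work over $\bbQ$. Write $S_\pm=1+\hbar s_\pm$. By triangularity, the component of $\bfr(z)$ of type $(-v,v)$ is that of $s_+$ or of $-s_-$. Let $h\in\rmC$ be a power sum of the Chern roots of some $\calV_i$. Expanding (Y1) to first order in $\hbar$, we see that the commutator of this component with $h\otimes1+1\otimes h$ is polynomial in $z$. For $x\in\Y_v$, the commutator $[h,x]$ is the action of the cap product $h\cap x$. So $\kappa_w(h\gamma)\equiv h\cap\kappa_w(\gamma)$ modulo $\hn_v[z]$. Since the power sums generate $\Lambda_v\otimes\bbQ$, we obtain $\kappa_w(f)\equiv f\kappa_w(1)$ for all $f$.

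By \eqref{xphi}, $P_w\kappa_w(1)$ is a polynomial. Its degree is $v\cdot w-d_{v,w}-1=(v,v)/2-1$, which is the degree of the generator $x_{v,1}$ of $\hn_v$. Hence $P_w\kappa_w(1)=c\,x_{v,1}$ for a constant $c$.

The subspace $\frakg_{-v}(\bbQ)\subset\hn_v\otimes\bbQ$ has character $A_v(q)$. By Proposition~\ref{prop:PBW}(c) it contains the part of lowest degree, and so it contains $x_{v,1}$. Now (Y2) and \eqref{xphi} give
$$\pm(v\cdot w)\,x_{v,1}=\Res\kappa_w(P'_w)=c\,\Res(P'_w/P_w)\,x_{v,1}=c\,(v\cdot w)\,x_{v,1}.$$
Thus $c=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:B}$]
We may take $\Bbbk=\bbF_p$. Set $N=\hn_v\otimes\Bbbk$. By Proposition~\ref{prop:tri}, we have $\hg_{-v}(\Bbbk)\subset N$ and $\hg_v(\Bbbk)\subset(\ol\Y{}_v^\vee)^\T\otimes\Bbbk$.

Let us prove (a). Choose $i$ with $v_i>0$. For $f\in\Lambda_v$, Lemma~\ref{lem:kappa} gives $\Res\kappa_{\delta_i}(z^{v_i-1}f)=\pm x_{v,f}$. So $\hg_{-v}(\Bbbk)=N$, which has the required character.

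We turn to the weight $v$. Fix a degree and take $w$ large. By Lemma~\ref{lem:nil}, an element of $\hg_v(\Bbbk)$ of this degree is determined by the linear form $H_{v,w}\otimes\Bbbk\to\Bbbk\,\phi_w$ which it induces. By unitarity, these linear forms are spanned by the matrix coefficients of $\kappa_w(\gamma)$ acting on the spaces $H_{\delta_i}\otimes\Bbbk$. The action of $\kappa_w(\gamma)$ on $\ol F_{\delta_i}=H_{\delta_i}[z']$ is obtained by substituting $z-z'$ for $z$. So, by Proposition~\ref{prop:Lie}, the common kernel of these forms is the kernel of $\kappa_w$ on $H_{v,w}\otimes\Bbbk$. It remains to compute the graded rank of this map.

By Lemma~\ref{lem:kappa}, the class $f(u-z)$ is in the kernel if and only if $f(u-z)\,x_{v,1}\in P_wN[z]$. The translation $u\mapsto u+z$ is an algebra automorphism of $L[z]$, so it induces an automorphism of $N[z]$. It fixes $x_{v,1}$ and takes $P_w$ to $\pm e_w$, where $e_w=\prod u_{i,k}^{w_i}$. So the condition becomes $f\,x_{v,1}\in e_wN$. Further, $e_w$ is not a zero divisor on $N$, because $P_w$ is monic. Thus the quotient of $H_{v,w}\otimes\Bbbk$ by the kernel is $N/e_wN$, with degrees lowered by $v\cdot w-1$. Its character is
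$$q^{v\cdot w-1}A_v(q)\,\frac{1-q^{-v\cdot w}}{1-q^{-1}}.$$
The dual space has character $A_v(q^{-1})(1-q^{-v\cdot w})/(1-q^{-1})$. Letting $w$ tend to infinity, we get (a).

Let us prove (b). The spaces $\frakg_{\pm v}(\Bbbk)$ act faithfully on $\bigoplus_iH_{\delta_i}\otimes\Bbbk$, because their elements are primitive and $\bfr_0$ does not involve $z'$. They are the spans of the two legs of the component of $\bfr_0$ of type $(-v,v)$. So they are dual graded spaces, and it is enough to treat $\frakg_{-v}(\Bbbk)$.

The lattice $\Gamma=\frakg_{-v}(\bbQ)\cap\hn_v$ is a direct summand of $\hn_v$ with character $A_v(q)$. We have $\frakg_{-v}(\Bbbk)\subset\Gamma\otimes\Bbbk$. By (Y2), for every $x\in\Gamma$ the element $v_ix$ is an integral matrix coefficient of $\bfr_0$. So the inclusion is an equality if some $v_i$ is prime to $p$.

Now assume that $v\in p\,\bbN I$ is a root. Complete $x_0=x_{v,1}\in\Gamma$ to a homogeneous basis $(x_j)$ of $\hn_v$. Write the component of $\bfr_0$ of type $(-v,v)$ as $\sum_jy_j^\T\otimes x_j$. By Proposition~\ref{prop:Lie} each $y_j^\T$ is an integral combination of matrix coefficients of $\bfr_0$, so $y_j\in\ol\Y{}_v^\vee$ by Proposition~\ref{prop:tri}(b). By Lemma~\ref{lem:kappa}, the linear form induced by $y_0^\T$ on $H_{v,w}$ vanishes on a homogeneous class $f(u-z)$ unless $\deg f=v\cdot w-1$. In that case its value is
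$$\pm\Res\big(f(u-z)/P_w\big)=\pm f(1,\dots,1).$$
The integer $v\cdot w-1$ is prime to $p$. So any monomial of this degree in the Chern classes has a factor $c_l(\calV_i)$ with $l$ prime to $p$. The value of this factor at $(1,\dots,1)$ is $\binom{v_i}{l}$, which is divisible by $p$. By Lemmas~\ref{lem:F} and \ref{lem:nil}, we get $y_0\equiv0$ modulo $p$. Therefore $x_0\notin\frakg_{-v}(\Bbbk)$, and the inclusion in $\Gamma\otimes\Bbbk$ is strict.
\end{proof}

\begin{remark}\label{rem:RTT}
The proof of (a) shows that $\hn$ is spanned over $\bbZ$ by R-matrix coefficients. By Proposition~\ref{prop:PBW}(b), $\ol\bfY{}^-$ is obtained from them by adjoining divided powers. These cannot be omitted, for any nonempty quiver and any prime $p$. Indeed, let $\ell$ be a linear form on $\ol\bfY\otimes\bbF_p$ with $\ell(x_j)=1$ for some $j\in\mathsf J$. The value of $\Pi_p$ on a product of primitive elements is a sum over free orbits of the symmetric group, so $\ell^{\otimes p}$ kills it. On the other hand $\Pi_p(x^{[p\delta_j]})=x_j^{\otimes p}$. So the $R$-algebra generated by the integral coefficients of $(\mathrm R-1)/\hbar$ does not contain $\Y$, even after tensoring with $\bbZ_{(p)}$.
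\end{remark}

\end{document}
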